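# Uniqueness of the Eilenberg–Zilber and Alexander–Whitney structures on the skeletal filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keenan and Péroux constructed a lax symmetric monoidal structure on the skeletal filtration of simplicial objects. We prove that it is unique up to contractible choice among normalized structures. We also weaken the hypothesis to one that is necessary in the stable case. We then determine the space of oplax monoidal structures. For spaces it has exactly two points. For a stable ∞-category, the normalized ones form a discrete space, indexed by the idempotents of the unit.

## 1. Introduction

For an ∞-category $\mathcal E$, put $s\mathcal E=\mathrm{Fun}(\Delta^{op},\mathcal E)$ and $\mathrm{Fil}\,\mathcal E=\mathrm{Fun}(\mathbb N,\mathcal E)$. The skeletal filtration is
$$\mathrm{sk}\colon s\mathcal E\to \mathrm{Fil}\,\mathcal E,\qquad \mathrm{sk}_nX=\operatorname*{colim}_{\Delta^{op}_{\le n}}X .$$
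For stable $\mathcal E$ this is Lurie's Dold–Kan equivalence [HA, 1.2.4.1]. We give $s\mathcal E$ the pointwise tensor product and $\mathrm{Fil}\,\mathcal E$ the Day convolution. A symmetric monoidal ∞-category is *finitely cocomplete* if it has finite colimits and $\otimes$ preserves them in each variable.

### Previous results

The best previous result I know of is the following.

**Theorem** (Keenan–Péroux [KP]). *If $\mathcal E$ is a finitely cocomplete symmetric monoidal ∞-category, then $\mathrm{sk}$ admits a lax symmetric monoidal structure.*

They also announce forthcoming work with Lawson constructing an oplax monoidal structure. The uniqueness results I know of concern ordinary chain complexes: see [Ker, Tag 00RG] and [KP, §5] for the shuffle map, and [Pr] for a characterization of the Alexander–Whitney diagonal. They do not determine the spaces of coherent structures on $\mathrm{sk}$.

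### New results

Let $c\colon\mathcal E\to s\mathcal E$ be the constant functor. Since $\mathrm{sk}_0\circ c=\mathrm{id}$, a lax or oplax structure on $\mathrm{sk}$ restricts to one on $\mathrm{id}_{\mathcal E}$. The space of *normalized* structures is the fibre of this restriction over the trivial structure. The Keenan–Péroux structure is normalized [KP, §6].

The Day convolution ∞-operad exists without any assumption on colimits [HA, §2.2.6]. By its universal property, a lax monoidal functor $s\mathcal E\to\mathrm{Fil}\,\mathcal E$ is the same as a lax monoidal functor $\mathbb N\times s\mathcal E\to\mathcal E$. Let $W$ be the class of maps in $\mathbb N\times s\mathcal E$ inverted by $(n,X)\mapsto \mathrm{sk}_nX$. For an operad with several colours, everything is read fibrewise over the ∞-category of colours.

**Theorem A.** *Let $\mathcal O$ be an ∞-operad. Let $\mathcal E$ be an $\mathcal O$-monoidal ∞-category with pushouts, whose tensor products preserve pushouts in each variable.*

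1. *Restriction is an equivalence from the space of lax $\mathcal O$-monoidal structures on $\mathrm{sk}$ to the space of those on $\mathrm{id}_{\mathcal E}$. In particular, the space of normalized structures is contractible.*
2. *For every ∞-operad $\mathcal D$ over $\mathcal O$, composition with the normalized structure identifies lax $\mathcal O$-monoidal functors $\mathcal E\to\mathcal D$ with those lax $\mathcal O$-monoidal functors $\mathbb N\times s\mathcal E\to\mathcal D$ that invert $W$.*

*Conversely, let $\mathcal E$ be a stable ∞-category with an arbitrary monoidal structure. If $\mathrm{sk}$ has a normalized lax monoidal structure, then $\otimes$ preserves pushouts in each variable.*

This contains the Keenan–Péroux theorem. It also covers products outside their hypotheses, such as the join of spaces. We write $\nabla$ for the normalized lax structure.

Let $\mathcal S$ be the ∞-category of spaces with the cartesian product. Let $\mathrm{sk}_{\le k}$ be the restriction of $\mathrm{sk}$ to filtration degrees $\le k$.

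**Theorem B.** *Let $\mathcal E$ be a finitely cocomplete symmetric monoidal ∞-category.*

1. *The functor $\mathrm{sk}$ has a normalized oplax monoidal structure $\mathrm{AW}$, and $\mathrm{AW}\circ\nabla\simeq\mathrm{id}$ on $\mathrm{sk}\,X\otimes \mathrm{sk}\,Y$, naturally in $X$ and $Y$.*
2. *The space of oplax monoidal structures on $\mathrm{sk}$ extending the structure $\mathrm{AW}$ on $\mathrm{sk}_{\le1}$ is contractible.*
3. *For $\mathcal E=\mathcal S$, the space of all oplax monoidal structures on $\mathrm{sk}$ is equivalent to two points, $\mathrm{AW}$ and its reverse.*
4. *For stable $\mathcal E$, the space of normalized oplax monoidal structures on $\mathrm{sk}$ is equivalent to the set of idempotents in $\pi_0\mathrm{End}(\mathbf 1)$.*
5. *If $\mathcal E=\mathcal S$, or if $\mathcal E$ is stable and nonzero, then $\mathrm{sk}$ has no normalized oplax $\mathbb E_2$-monoidal structure.*

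The existence of an oplax structure is the result announced in [KP]. I include a proof but claim no priority for it. The main new statements are Theorem A and Theorem B(2)–(4). Part (5) is a consequence, and is the analogue of the classical noncommutativity of cup products. None of the uniqueness statements assumes naturality in $\mathcal E$ or $\mathcal E$-linearity.

## 2. Proof of Theorem A

### 2.1. Skeleta from pushouts

Suppose $\mathcal E$ has pushouts. Then it has colimits indexed by finite posets with a least element, and pushout-preserving functors preserve them. Indeed, such a colimit is a finite colimit in an undercategory of $\mathcal E$, and that undercategory has an initial object and pushouts.

By [HA, 1.2.4.17], $\mathrm{sk}_nX$ is a colimit over the nonempty subsets of $[n]$, ordered by reverse inclusion. So it exists and commutes with pushout-preserving functors.

Let $\mathrm{Sk}_nX\in s\mathcal E$ be the left Kan extension of $X|_{\Delta^{op}_{\le n}}$. Surjections out of $[m]$ correspond to subsets $S\subseteq\{1,\dots,m\}$, namely their sets of jumps. The degeneracies of $X$ therefore form a cube $S\mapsto X(S)=X_{|S|}$. By image factorization, the surjections are cofinal in the Kan extension formula. Hence $\mathrm{Sk}_nX$ exists, and
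$$(\mathrm{Sk}_nX)_m=\operatorname*{colim}_{S\subseteq\{1,\dots,m\},\ |S|\le n}X(S).$$

Call $X$ *$n$-skeletal* if $\mathrm{Sk}_nX\to X$ is an equivalence. Equivalently, each of these cubes is left Kan extended from the subsets of size $\le n$. In that case $\mathrm{Map}(X,cA)\simeq\mathrm{Map}(\mathrm{sk}_nX,A)$. So the colimit $|X|$ exists, and $\mathrm{sk}_mX\simeq|X|$ for all $m\ge n$.

The next lemma extends the theorem on products of skeleta in [KP].

**Lemma 2.1.** *Let $T\colon\mathcal E_1\times\dots\times\mathcal E_r\to\mathcal E$ preserve pushouts in each variable, where all the categories have pushouts. Let $X_i$ be $p_i$-skeletal. Then $Z=T(X_1,\dots,X_r)$ is $(\sum p_i)$-skeletal, and $|Z|\to T(|X_1|,\dots,|X_r|)$ is an equivalence.*

*Proof.* The case $r=0$ is clear. For $U\subseteq\{1,\dots,m\}$, commuting colimits with $T$ one variable at a time gives
$$Z(U)\simeq\operatorname*{colim}_{S_i\subseteq U,\ |S_i|\le p_i}T(X_1(S_1),\dots,X_r(S_r)).$$
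So the cube of $Z$ is a left Kan extension along $(S_1,\dots,S_r)\mapsto\bigcup S_i$. This map lands in subsets of size $\le\sum p_i$, which proves the first claim.

For $r=1$ we get $|TX_1|\simeq\mathrm{sk}_{p_1}TX_1\simeq T|X_1|$. Applying this in each variable shows that $T(|X_1|,\dots,|X_r|)$ is the colimit of the evident $r$-fold simplicial object. Since $\Delta^{op}$ is sifted, this colimit is $|Z|$. ∎

### 2.2. Existence and uniqueness

Put $\mathcal C=\mathbb N\times s\mathcal E$. Let $\mathcal C_0\subseteq\mathcal C$ be the full subcategory of pairs $(n,X)$ with $X$ $n$-skeletal. There are three adjunctions.

* The inclusion $\mathcal C_0\subseteq\mathcal C$ has right adjoint $\rho(n,X)=(n,\mathrm{Sk}_nX)$. By Lemma 2.1, $\mathcal C_0$ is closed under all tensor products, including nullary ones. By [HA, 2.2.1.1], $\rho$ and the counit are lax $\mathcal O$-monoidal.
* The fully faithful $\mathcal O$-monoidal functor $\mathbb N\times\mathcal E\to\mathcal C_0$, $(n,A)\mapsto(n,cA)$, has left adjoint $\lambda(n,X)=(n,|X|)$. By Lemma 2.1, the maps inverted by $\lambda$ are closed under tensor products. By [HA, 2.2.1.9], $\lambda$ and the unit are lax $\mathcal O$-monoidal.
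* The projection $\mathrm{pr}\colon\mathbb N\times\mathcal E\to\mathcal E$ has the fully faithful left adjoint $A\mapsto(0,A)$. Both functors and the counit are $\mathcal O$-monoidal.

Put $\Theta=\mathrm{pr}\circ\lambda\circ\rho$ and $j(A)=(0,cA)$. Then $\Theta j\simeq\mathrm{id}$ as lax $\mathcal O$-monoidal functors. The three adjunctions also give a zigzag of $\mathcal O$-monoidal transformations between $\mathrm{id}_{\mathcal C}$ and $j\Theta$:
$$(n,X)\longleftarrow(n,\mathrm{Sk}_nX)\longrightarrow(n,c\,\mathrm{sk}_nX)\longleftarrow(0,c\,\mathrm{sk}_nX).\tag{1}$$
All its components lie in $W$. Applying $\mathrm{sk}$ to (1) identifies the underlying functor of $\Theta$ with $\mathrm{sk}$.

If $G\colon\mathcal C\to\mathcal D$ is lax $\mathcal O$-monoidal and inverts $W$, then (1) gives an equivalence $G\simeq Gj\Theta$ of lax functors, natural in $G$. So $\Theta^*$ and $j^*$ are inverse equivalences between the two ∞-categories in A(2).

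The same argument applies to underlying functors, compatibly with forgetting lax structures. Taking $\mathcal D=\mathcal E$ and passing to the fibres over $\mathrm{sk}$ and $\mathrm{id}_{\mathcal E}$ gives A(1).

### 2.3. The converse

Let $\mathcal E$ be stable. Fix $B\in\mathcal E$ and put $F=-\otimes B$; the other variable is treated in the same way. A normalized lax structure gives a natural map $F(\mathrm{sk}_nX)\to\mathrm{sk}_n(FX)$.

Compose it with the assembly map $\alpha_F\colon\mathrm{sk}_n(FX)\to F(\mathrm{sk}_nX)$. The composite is an endomorphism of $F\circ\mathrm{sk}$ which is invertible on the image of $j$. By the zigzag (1), whose existence needs no monoidal structure, it is invertible everywhere. So $\alpha_F$ has a natural section, and the same holds for every retract of $F$.

Write $F\simeq F(0)\oplus G$ with $G(0)=0$. Take $n=1$, and let $X$ be the Čech nerve of $0\to\Sigma A$, so that $X_0=0$ and $X_1=A$. We find that the assembly map $t_G\colon\Sigma G\to G\Sigma$ has a natural section.

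Hence $K=\mathrm{fib}(G\to\Omega G\Sigma)$ is a retract of $G$, and $t_K$ also has a section. But $t_K$ is null, because its composite with the split monomorphism $K\Sigma\to G\Sigma$ is null. So $K\Sigma=0$, and therefore $K=0$.

Thus $G\to\Omega G\Sigma$ is an equivalence. By [HA, 1.4.2.13], $G$ is exact, so $F$ preserves pushouts. ∎

## 3. The Alexander–Whitney structure

From now on $\mathcal E$ is finitely cocomplete symmetric monoidal. We write $K\cdot A$ for the copower of $A$ by a finite space $K$, and apply this levelwise to diagrams.

We use the standard comparison between ∞-operads and operads in spaces. Let $\mathrm{As}$ be the terminal nonsymmetric operad, whose symmetrization is $\mathbb E_1$. All mapping spaces and pullbacks of operads are derived.

Let $D^n=\mathrm{sk}\,\Delta^n\in\mathrm{Fil}\,\mathcal S$. This is the cellular filtration of
$$|\Delta^n|=\{0\le t_1\le\dots\le t_n\le1\},$$
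whose vertices are $v_0=(1,\dots,1),\ \dots,\ v_n=(0,\dots,0)$. Likewise $(D^n)^{\otimes r}$ is the cellular filtration of the product CW complex $|\Delta^n|^r$.

We use the familiar coaction of little intervals on simplices; compare [MS]. Let $I\simeq\mathrm{As}$ be the nonsymmetric little intervals operad. An interval $[a,b]$ gives a self-map of $|\Delta^n|$: apply $t\mapsto(t-a)/(b-a)$, truncated to $[0,1]$, to each coordinate. A configuration $\gamma\in I(r)$ therefore gives a map
$$\varphi_\gamma\colon|\Delta^n|\to|\Delta^n|^r .$$

These maps are continuous in $\gamma$, natural in $[n]$, and compatible with operadic composition. They are cellular, because the dimension of the open cell containing a point is the number of distinct coordinate values in $(0,1)$. So $D^\bullet$ is a cosimplicial $\mathbb E_1$-coalgebra in $\mathrm{Fil}\,\mathcal S$.

Write $\mu$ for the map given by the two halves of $[0,1]$. On cellular chains it is the Alexander–Whitney diagonal $[0\dots n]\mapsto\sum_i[0\dots i]\otimes[i\dots n]$.

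*Proof of B(1).* Suppose first that $\mathcal E$ is presentably symmetric monoidal. Since $\mathrm{sk}(\Delta^n\cdot A)=D^n\cdot A$, the right adjoint of $\mathrm{sk}$ is
$$\Gamma_n(F)=[D^n\cdot\mathbf 1,F]_0,$$
where $[-,-]$ is the internal hom of $\mathrm{Fil}\,\mathcal E$.

The internal hom is lax symmetric monoidal, by a result of Hinich; see [HHLN]. So the coalgebra structure makes $\Gamma$ lax monoidal. By the mate correspondence [HHLN, Corollary C], its left adjoint $\mathrm{sk}$ is oplax monoidal. This structure is normalized because $D^0$ is the trivial coalgebra.

For general $\mathcal E$, apply this to $\mathrm{Ind}(\mathcal E)$, in a larger universe if necessary, and restrict to full subcategories. This defines $\mathrm{AW}$. Its *reverse* is obtained from the reflection automorphism of $\mathbb E_1$.

An endomorphism of the bifunctor $\mathrm{sk}\otimes\mathrm{sk}$ is a transformation
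$$\mathrm{sk}_pX\otimes\mathrm{sk}_qY\to(\mathrm{sk}\,X\otimes\mathrm{sk}\,Y)_{p+q}$$
of functors on $\mathcal C^2$. The source factors through the right adjoint $\rho\times\rho$, so the space of these transformations is unchanged by restriction to $\mathcal C_0^2$. There both sides are $|X|\otimes|Y|$, since $\mathrm{sk}\,X$ and $\mathrm{sk}\,Y$ are constant from degrees $p$ and $q$ onward.

Precomposition with $(\mathrm{pr}\circ\lambda)^{\times2}$ is fully faithful. So an endomorphism is determined by its restriction to constant objects and $p=q=0$. On these, $\mathrm{AW}\circ\nabla$ is the identity. ∎

## 4. Three lemmas

Let $P$ be a nonsymmetric operad, and let $\varphi\colon\mathrm{As}\to P$ be a map with binary operation $\mu$. Then $P(\bullet)$ is a pointed cosimplicial space. Its cofaces on $P(r)$ are
$$d^0x=\mu\circ_2x,\qquad d^ix=x\circ_i\mu\quad(1\le i\le r),\qquad d^{r+1}x=\mu\circ_1x.$$
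We use the following theorem of Dwyer and Hess [DH, Theorem 1.1], also proved by Turchin [Tu]:

> If $P(0)\simeq P(1)\simeq *$, then $\Omega^2_\varphi\mathrm{Map}(\mathrm{As},P)\simeq\operatorname{holim}_\Delta P(\bullet)$.

A cosimplicial abelian group is *acyclic* if all its cohomology groups vanish, including $H^0$.

**Lemma 4.1.** *Suppose $P(0)\simeq P(1)\simeq*$. Suppose that for each $t\ge1$, $\pi_tP(\bullet)$ is an acyclic cosimplicial abelian group. Then the subspace of $\mathrm{Map}(\mathrm{As},P)$ consisting of maps whose binary operation lies in the component of $\mu$ is contractible.*

*Proof.* These are the maps into the suboperad of base point components. So we may assume that each $P(r)$ is connected.

Postnikov truncation preserves products, so $P=\lim_t\tau_{\le t}P$ as operads, with $\tau_{\le0}P=\mathrm{As}$. By induction on $t$, it suffices to show that $\mathrm{Map}(\mathrm{As},P')$ is contractible, where $P'=\mathrm{As}\times_{\tau_{\le t-1}P}\tau_{\le t}P$.

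This is an operad in pointed spaces under the cartesian product, with $P'(r)=K(M^r,t)$ and $M^r=\pi_tP(r)$. The functor $K(-,t)$ from abelian groups to pointed spaces is fully faithful and preserves products. So $M$ is an operad in $(\mathrm{Ab},\times)$, and $P'\simeq\Omega^2K(M,t+2)$ as operads. Hence
$$\mathrm{Map}(\mathrm{As},P')\simeq\Omega^2\mathrm{Map}(\mathrm{As},K(M,t+2))\simeq\operatorname{holim}_\Delta K(M^\bullet,t+2).$$
The homotopy groups of the last space are cohomology groups of $M^\bullet$, so they vanish. ∎

Let $N^m$ be the normalized integral chain complex of $\Delta^m$. Make $r\mapsto(N^m)^{\otimes r}$ a cosimplicial chain complex as follows. The outer cofaces are $v_0\otimes-$ and $-\otimes v_m$. The inner cofaces apply the Alexander–Whitney diagonal, and the codegeneracies apply the counit. Let $Z^r_{k,m}$ be the group of $k$-cycles in $(N^m)^{\otimes r}$.

Let $\mathrm{Free}$ be the category of finitely generated free abelian groups.

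**Lemma 4.2.** *Let $k\ge1$. Let $([r],H)\mapsto\Psi^r(H)$ be a functor $\Delta\times\mathrm{Free}\to\mathrm{Ab}$, not necessarily additive, with $\Psi^r(0)=0$. Then $r\mapsto\Psi^r(Z^r_{k,m})$ is acyclic.*

*Proof.* We first show that $Z^\bullet_{k,m}$ is acyclic. It vanishes for $m=0$, so let $m\ge1$. Let $B_j^r$ be the degree $j$ part of $(N^m)^{\otimes r}$.

Ignoring its differential, $N^m$ is dual to the path algebra $\Lambda$ of the quiver on $[m]$ with one arrow $a\to b$, of degree 1, for each $a<b$. Let $e_a$ be the vertex idempotents and $\mathbb Z_a$ the corresponding rank one modules. Then $B_j^\bullet$ is dual to the internal degree $j$ part of the bar complex computing $\mathrm{Tor}^\Lambda(\mathbb Z_0,\mathbb Z_m)$.

There is a projective resolution
$$0\to\bigoplus_{b>0}e_b\Lambda\to e_0\Lambda\to\mathbb Z_0\to0,$$
with the left-hand generators in internal degree 1. It shows that Tor is a single $\mathbb Z$, in homological degree 1 and internal degree 1. So $B_j^\bullet$ is acyclic for $j\ne1$, and $H^*(B_1^\bullet)$ is $\mathbb Z$ in degree 1.

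Let $J$ be the kernel of the augmentation from $B_0^\bullet$ to the constant object $\mathbb Z$. Then $H^*(J)$ is $\mathbb Z$ in degree 1, generated by $v_m-v_0$. The edge from $v_0$ to $v_m$ is a cocycle in $B_1^1$ mapping to this generator. So $\partial\colon B_1^\bullet\to J$ is a quasi-isomorphism.

Since $|\Delta^m|^r$ is contractible, we have exact sequences
$$0\to Z^\bullet_{1,m}\to B^\bullet_1\to J\to0,\qquad 0\to Z^\bullet_{k,m}\to B^\bullet_k\to Z^\bullet_{k-1,m}\to0\quad(k\ge2).$$
By induction, each $Z^\bullet_{k,m}$ is acyclic.

An acyclic complex of free abelian groups is contractible. By Dold–Kan, the identity of $Z^\bullet_{k,m}$ is therefore cosimplicially homotopic to zero. Such a homotopy consists of endomorphisms $h_\theta$ of $Z^r_{k,m}$, indexed by maps $\theta\colon[r]\to[1]$, which satisfy $u_*h_{\theta u}=h_\theta u_*$ and equal $0$ and $\mathrm{id}$ for the two constant maps. The maps $\Psi^r(h_\theta)$ give such a homotopy for $\Psi^\bullet(Z^\bullet_{k,m})$. ∎

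Call a pair $(\alpha,\beta)$ of faces of $\Delta^k$ *broken* if both have positive dimension, $\dim\alpha+\dim\beta=k$, and $\max\alpha\ne\min\beta$.

**Lemma 4.3.** *For $k\ge2$, the map $Z^2_{k,k}\to\mathbb Z^{\{\text{broken pairs}\}}$ recording the coefficients of the $\alpha\otimes\beta$ is split injective.*

*Proof.* The cycles form a direct summand of the chains. So it suffices to prove injectivity on cycles with coefficients in each $\mathbb F_p$. Write $\sigma=[0\dots k]$. A cycle in the kernel has the form
$$\xi=\sum_i a_i\,v_i\otimes\sigma+\sum_{0<i<k}c_i\,[0\dots i]\otimes[i\dots k]+\sum_i b_i\,\sigma\otimes v_i .$$
The coefficient of $v_i\otimes[0\dots k-1]$ in $\partial\xi$ is $\pm a_i$, so all $a_i$ vanish. Inductively, the component of $\partial\xi$ in bidegree $(i-1,k-i)$ is $c_i\,\partial[0\dots i]\otimes[i\dots k]$, so all $c_i$ vanish. Finally, $\sum b_i\,\partial\sigma\otimes v_i=0$ forces all $b_i=0$. ∎

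## 5. Proof of Theorem B(2)

### 5.1. A tower of operads

Let $F$ be a functor between symmetric monoidal ∞-categories. Let $\mathrm{Co}(F)$ be the endomorphism operad of $F^{op}$ in the Day convolution ∞-operad. Thus
$$\mathrm{Co}(F)(r)=\mathrm{Nat}\big(F(X_1\otimes\dots\otimes X_r),\ FX_1\otimes\dots\otimes FX_r\big),$$
with composition given by substitution. By the universal property of Day convolution, oplax $\mathbb E_n$-monoidal structures on $F$ are operad maps $\mathbb E_n\to\mathrm{Co}(F)$. For $n=1$ these are nonsymmetric operad maps $\mathrm{As}\to\mathrm{Co}(F)$.

Degrees $\le k$ of a Day convolution depend only on degrees $\le k$ of its factors. So restriction to these degrees is a symmetric monoidal localization. Put $P_k=\mathrm{Co}(\mathrm{sk}_{\le k})$. Then $\mathrm{Co}(\mathrm{sk})=\lim_kP_k$.

Let $T_r\colon\mathcal E^r\to\mathcal E$ be the tensor product. For a finite space $K$, put
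$$\Phi_r(K)=\mathrm{Nat}(T_r,K\cdot T_r).$$
There is a natural map $K\to\Phi_r(K)$, which supplies our base points.

The $\Phi_r$ have cosimplicial operators in $r$, compatible with these maps. Outer cofaces tensor with a new variable, inner cofaces substitute a product for a variable, and codegeneracies substitute $\mathbf 1$.

Given $x\in P_k(r)$, evaluate it on $X_i=\Delta^n\cdot A_i$ and precompose with the diagonal of $\Delta^n$. In filtration degrees $\le k$, this gives maps
$$\tilde x\colon D^n\cdot T_r\to(D^n)^{\otimes r}\cdot T_r,$$
natural in $[n]$. By naturality of $x$,
$$\widetilde{x\circ_iy}=(1^{\otimes(i-1)}\otimes\tilde y\otimes1^{\otimes(r-i)})\circ\tilde x,\tag{2}$$
where the $i$th variable of $\tilde x$ is the product of the variables of $\tilde y$.

By its construction as a mate, $\mathrm{AW}$ sends $\gamma\in I(r)$ to the element with $\tilde x=\varphi_\gamma\cdot T_r$. We also denote this element by $\varphi_\gamma$.

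**Lemma 5.1.** *The assignment $x\mapsto\tilde x$ is an equivalence*
$$P_k(r)\simeq\mathrm{Map}_{\mathrm{Fun}(\Delta\times[k],\mathcal S)}\big(D,\Phi_r(D^{\otimes r})\big).$$

*Proof.* For $G\colon(s\mathcal E)^r\to\mathcal E$, define a cosimplicial space
$$G^\flat([n])=\mathrm{Nat}\big(T_r,\ G(\Delta^n\cdot-,\dots,\Delta^n\cdot-)\big).$$
Since $\Delta^n\cdot-$ is left adjoint to evaluation at $[n]$, we have $G^\flat([n])\simeq\mathrm{Nat}((\bigotimes X_i)_n,G)$.

Now $D^\bullet_p$ is the colimit of the corepresentable functors $\Delta([n],-)$ over $[n]\in\Delta^{op}_{\le p}$. Taking limits gives
$$\mathrm{Nat}\big(\mathrm{sk}_p({\textstyle\bigotimes} X_i),G\big)\simeq\mathrm{Map}(D_p^\bullet,G^\flat),$$
naturally in $p$ and $G$. For $G=(\bigotimes\mathrm{sk}\,X_i)_q$ we have $G^\flat=\Phi_r((D^{\otimes r})_q)$. Take the end over $[k]$. ∎

In particular, $P_0(r)=\Phi_r(*)$, and restriction gives $P_0\simeq\mathrm{Co}(\mathrm{id}_{\mathcal E})$. So the normalized oplax monoidal structures form the fibre of $\mathrm{Map}(\mathrm{As},\mathrm{Co}(\mathrm{sk}))\to\mathrm{Map}(\mathrm{As},P_0)$ over $\mathrm{AW}$.

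### 5.2. The layers

Fix $k\ge1$ and put $Q=I\times_{P_{k-1}}P_k$, using $\mathrm{AW}\colon I\to P_{k-1}$. Then $\mathrm{AW}$ also gives a map $I\to Q$, and $\mathrm{Map}(\mathrm{As},Q)$ is the fibre of
$$\mathrm{Map}(\mathrm{As},P_k)\to\mathrm{Map}(\mathrm{As},P_{k-1})$$
over $\mathrm{AW}$.

**Proposition 5.2.** *Suppose that $k\ge2$, or that $k=1$ and $\mathcal E$ is stable. Then $Q$ satisfies the hypotheses of Lemma 4.1.*

*Proof.* **Step 1: the spaces $Q(r)$.** Let $Y^m(r)$ be the $k$-skeleton of $|\Delta^m|^r$, and put $Y(r)=Y^k(r)$. Each $Y^m(r)$ is homotopy equivalent to a finite wedge of $k$-spheres, and $H_kY^m(r)=Z^r_{k,m}$.

For a simplicial set $X$, let $L_kX\subseteq X_k$ be the set of degenerate simplices. It is the homotopy colimit of the $X_m$ over the surjections $[k]\twoheadrightarrow[m]$ with $m<k$. The $k$-skeleton of $|X|$ is obtained from the $(k-1)$-skeleton by pushout along
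$$(X_k\times\partial|\Delta^k|)\cup(L_kX\times|\Delta^k|)\subseteq X_k\times|\Delta^k|.$$

Apply this to $X=\Delta^n$, naturally in $[n]$. Fix $\gamma$ in the contractible space $I(r)$. By Lemma 5.1 and Yoneda, $Q(r)$ is the total fibre of the $k$-cube
$$([k]\twoheadrightarrow[m])\longmapsto\mathrm{Map}_\partial\big(|\Delta^k|,\Phi_r(Y^m(r))\big)\simeq\Omega^k\Phi_r(Y^m(r)).\tag{3}$$
Here the boundary condition and the base point are induced by $\varphi_\gamma$. The equivalence takes the difference with the base point.

**Step 2: homotopy groups.** For $t\ge0$ and a finite wedge $K$ of $k$-spheres, put
$$\Psi^r_t(H_kK)=\ker\big(\pi_{t+k}\Phi_r(K)\to\pi_{t+k}\Phi_r(*)\big).$$
This defines a functor $\Delta\times\mathrm{Free}\to\mathrm{Ab}$ with $\Psi^r_t(0)=0$, for the following reasons.

* If $k\ge2$, then $K$ is simply connected, so the choice of base point in $K$ does not matter. Moreover, $H_k$ is an equivalence from the homotopy category of such $K$ to $\mathrm{Free}$.
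* If $\mathcal E$ is stable, then $\Phi_r(K)=\Omega^\infty(\Sigma^\infty_+K\otimes\mathrm{end}(T_r))$, where $\mathrm{end}$ is the endomorphism spectrum. So $\Psi_t^r(H)=H\otimes\pi_t\mathrm{end}(T_r)$.

Put $A^r_m=\Psi^r_t(Z^r_{k,m})$. Applying $\pi_t$ to (3) gives the codegeneracy cube of a cosimplicial abelian group in $m$, namely the sum of $A^r_\bullet$ and a constant group.

By Dold–Kan, such a cube has the form $S\mapsto\prod_{S'\subseteq S}M_{S'}$, with projections as its maps. We can therefore take fibres one direction at a time, and every map encountered is surjective on homotopy groups. The constant summand contributes nothing, since $k\ge1$. For every $t\ge0$ we obtain an exact sequence
$$0\to\pi_tQ(r)\xrightarrow{\ \delta\ }A^r_k\to\bigoplus_{[k]\twoheadrightarrow[k-1]}A^r_{k-1}\to\dots\to A^r_0\to0.\tag{4}$$
The part after $\delta$ is the total complex of the cube. The map $\delta$ is the difference class of $\tilde x$ and $\varphi_\gamma$ on $|\Delta^k|$.

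Since $Z^r_{k,k}=0$ for $r\le1$, the spaces $Q(0)$ and $Q(1)$ are contractible.

**Step 3: cofaces.** We claim that $\delta$ commutes with the cofaces in $r$. For the inner cofaces $x\mapsto x\circ_i\mu$, this is immediate from (2).

For the first coface, (2) gives $\widetilde{\mu\circ_2x}=(1\otimes\tilde x)\circ\mu$. Let $V$ be the $k$-skeleton of $|\Delta^k|\times\partial|\Delta^k|$. Then $Y(2)$ is obtained from $V$ by attaching the cells $v_i\times|\Delta^k|$.

Let $x$ vary in the fibre of $Q(r)$ over $\gamma$. On $V$, the map $1\otimes\tilde x$ is independent of $x$, because $\partial|\Delta^k|$ has dimension $k-1$. On the cell $v_i\times|\Delta^k|$, it is $v_i\otimes\tilde x$.

The map $\mu$ sends $\{t_1\le\frac12\}$ into $V$. It sends $\{t_1\ge\frac12\}$ onto $v_0\times|\Delta^k|$ by an orientation-preserving homeomorphism. So $\delta(\mu\circ_2x)$ is the image of $\delta(x)$ under
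$$v_0\times-\colon Y(r)\to Y(r+1)\qquad\text{and}\qquad d^0\colon\Phi_r\to\Phi_{r+1}.$$
This is the first coface of $A^\bullet_k$. The last coface is treated in the same way, using $\{t_k\le\frac12\}$ and $v_k$.

The other maps in (4) also commute with the cofaces, since surjections preserve first and last vertices. Thus (4) is a finite exact sequence of cochain complexes in $r$. Each $A^\bullet_m$ is acyclic by Lemma 4.2. Hence so is $\pi_tQ(\bullet)$. ∎

**Proposition 5.3.** *Let $k\ge2$. If $x\in\pi_0Q(2)$ satisfies $x\circ_1x=x\circ_2x$, then $x=\mu$.*

*Proof.* Put $\xi=\delta(x)\in\Psi^2_0(Z^2_{k,k})$. By (4), it suffices to show that $\xi=0$.

Let $q\colon Y(3)\to\bigvee S^k$ collapse everything except the open cells $\alpha\times\{\max\alpha\}\times\beta$ with $(\alpha,\beta)$ broken. We compare $q\circ(\tilde x\otimes1)$ with $q\circ(\mu\times1)$, as maps $Y(2)\to\Phi_3(\bigvee S^k)$.

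They agree away from the cells $|\Delta^k|\times v_i$. On such a cell, their difference is the image of $\xi$ under a map induced by $q|_{Y(2)\times v_i}$. This restriction of $q$ is constant, because $\dim\beta>0$ for every broken pair. Since $\Psi^3_0(0)=0$, the difference vanishes. So the two maps are homotopic relative to the $(k-1)$-skeleton.

In the same way, $q\circ(1\otimes\tilde x)\simeq q\circ(1\times\mu)$ relative to the $(k-1)$-skeleton. By (2) and Step 3,
$$q_*\delta(x\circ_ix)=q_*\delta(x\circ_i\mu)=q_*d^i\xi\qquad(i=1,2).$$
Hence $q_*d^1\xi=q_*d^2\xi$.

On $H_k$, the map $q\circ(1\times\mu)$ is zero. Indeed, its cellular chain formula can produce $\alpha\otimes v\otimes\beta$ only when $v=\min\beta$. So $q_*d^2\xi=0$.

On $H_k$, the map $q\circ(\mu\times1)$ is the split injection of Lemma 4.3. The coface $d^1\colon[2]\to[3]$ is also split injective. So $q_*d^1$ is obtained by applying $\Psi_0$ to a split monomorphism in $\Delta\times\mathrm{Free}$, and is injective. Therefore $\xi=0$. ∎

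*Proof of B(2).* For each $k\ge2$, Propositions 5.2 and 5.3 and Lemma 4.1 show that $\mathrm{Map}(\mathrm{As},Q)$ is contractible. By induction, the fibre of $\mathrm{Map}(\mathrm{As},P_k)\to\mathrm{Map}(\mathrm{As},P_1)$ over $\mathrm{AW}$ is contractible. Pass to the limit over $k$. ∎

By reflection, B(2) also holds for the reverse of $\mathrm{AW}$.

## 6. Proof of Theorem B(3)–(5)

It remains to analyse the layer $k=1$. Write $0,1,\sigma$ for the cells of $\Delta^1$, and omit tensor signs between cells.

Let $R^\bullet$ be a cosimplicial ring. The 1-chains of the square with coefficients in $R^2$ and boundary $11-00$ are exactly
$$\mu_a(\sigma)=a\,(0\sigma+\sigma1)+(1-a)(\sigma0+1\sigma),\qquad a\in R^2.$$
Put also $\mu_a(0)=00$ and $\mu_a(1)=11$, and write $a_i=d^ia\in R^3$.

**Lemma 6.1.** *If $(\mu_{a_3}\otimes1)\mu_{a_1}=(1\otimes\mu_{a_0})\mu_{a_2}$, then $a_0=a_1=a_2=a_3$ and $a^2=a$.*

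*Proof.* Compare the coefficients of $\sigma01$, $\sigma10$, $01\sigma$, $10\sigma$ and $\sigma11$. They give, respectively,
$$(1-a_3)a_1=0,\quad a_3(1-a_1)=0,\quad(1-a_0)a_2=0,\quad a_0(1-a_2)=0,\quad a_3a_1=a_2 .$$
So $a_1=a_3=a_3a_1=a_2=a_0$, and this element is idempotent. Since cofaces are injective, $a$ is idempotent. ∎

*Proof of B(3).* For $\mathcal E=\mathcal S$, the functor $T_r$ is corepresented by $(*,\dots,*)$, so $\Phi_r(K)=K$. Hence $P_0$ is terminal. By (3), $P_1(r)$ is the space of paths between opposite corners in the 1-skeleton of the $r$-cube. This space is homotopy discrete.

A path in the boundary of the square is determined, up to homotopy relative to its endpoints, by its cellular chain. So $P_1(2)\simeq\{\mu_a:a\in\mathbb Z\}$. By Lemma 6.1 for the constant ring $\mathbb Z$, an associative element has $a=1$ or $a=0$.

These values are realized by $\mathrm{AW}$ and its reverse. Thus $\mathrm{Map}(\mathrm{As},P_1)$ consists of two points, and B(2) finishes the proof. ∎

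*Proof of B(4).* Let $\mathcal E$ be stable, let $Q$ be the layer $k=1$, and put $R^r=\pi_0\mathrm{end}(T_r)$.

For $x\in\pi_0Q(2)$, consider the map induced by $\tilde x$ on the associated graded of $D^1\cdot T_2$. It is a chain map with coefficients in $R^2$ which is the diagonal on vertices. So it equals $\mu_a$ for some $a\in R^2$. The element $a$ determines $x$, because $\delta(x)=\mu_a(\sigma)-\mu_1(\sigma)$.

Passage to the associated graded is monoidal. So if $x$ is associative, (2) shows that Lemma 6.1 applies. The equation $a_0=a_3$ reads
$$A\otimes a_{B,C}=a_{A,B}\otimes C$$
as homotopy classes of natural transformations. Substituting $C=\mathbf 1$ gives $a_{A,B}=A\otimes a_{B,\mathbf 1}$. Substituting $B=C=\mathbf 1$ gives $a_{A,\mathbf 1}=A\otimes a_{\mathbf 1,\mathbf 1}$. Therefore $a$ is multiplication by the idempotent $e=a_{\mathbf 1,\mathbf 1}\in\pi_0\mathrm{End}(\mathbf 1)$.

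This defines a map from the space of normalized oplax structures to the set of idempotents. We show that each fibre is contractible.

For $e=1$, this follows from Proposition 5.2 with $k=1$, Lemma 4.1 and B(2). Reflection replaces $e$ by $1-e$, which handles $e=0$.

For general $e$, the idempotent completion $\widehat{\mathcal E}$ splits as a product $\mathcal E_1\times\mathcal E_0$ of stable symmetric monoidal ∞-categories, with $e=i$ on $\mathcal E_i$. Product and restriction give maps of towers of operads
$$P_k(\mathcal E_1)\times P_k(\mathcal E_0)\to P_k(\widehat{\mathcal E})\to P_k(\mathcal E).$$
Both are equivalences. By Lemma 5.1, it suffices to check this on the functors $\Phi_r$. For the first map, precomposition with the projection $\widehat{\mathcal E}^r\to\mathcal E_i^r$ is fully faithful, because the complementary factor has a zero object. For the second, natural transformations extend uniquely to idempotent completions.

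So the fibre over $e$ is the product of the fibre over $1$ for $\mathcal E_1$ and the fibre over $0$ for $\mathcal E_0$. Both are contractible. ∎

*Proof of B(5).* Since $\mathbb E_2(2)$ is connected, the binary operation of an oplax $\mathbb E_2$-monoidal structure is homotopic to its transpose. For spaces this gives $a=1-a$ in $\mathbb Z$, which is impossible. For stable $\mathcal E$ it gives $e=1-e$. Then $e=e^2=e(1-e)=0$, so $1=0$ in $\pi_0\mathrm{End}(\mathbf 1)$ and $\mathcal E=0$. ∎
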